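# A Short Proof of the Optimal Rate Region for Interference Networks with Random Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rate region established by Bandemer, El Gamal, and Kim for interference networks with random codes is derived from one elementary lemma. If a receiver samples the message tuple from its posterior distribution, then with high probability the set of senders whose messages it gets right minimizes an explicit single-letter cost. Achievability follows by comparing a set with a larger one, and the converse by comparing it with a smaller one. The lemma needs only Markov's inequality and the law of large numbers, and the resulting converse is a strong converse.

## I. Introduction

Suppose that $K$ senders share a memoryless network with $L$ receivers and use independently generated random codebooks, possibly with a common time sharing sequence. Receiver $l$ knows all the codebooks but wants only the messages of the senders in a set $\mathcal D_l$. At which rates can it recover them, if it may use any decoding rule?

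Bandemer, El Gamal, and Kim [1] showed that the optimal rate region for the ensemble is

$$
\mathscr R^*=\bigcap_{l\in[1:L]}\ \bigcup_{\mathcal S\supseteq\mathcal D_l}\mathscr R_{\mathrm{MAC}(\mathcal S,l)}. \tag{1}
$$

The region $\mathscr R_{\mathrm{MAC}(\mathcal S,l)}$ is obtained when receiver $l$ jointly decodes the senders in $\mathcal S$ and treats the others as noise. The Gaussian case is due to Motahari and Khandani [2] and to Baccelli, El Gamal, and Tse [3].

The proof in [1] has four parts. A joint typicality argument gives achievability. A list decoding argument evaluates the conditional entropy rates of the output. Fano's inequality converts these rates into an outer bound, called the min form. Two propositions on maximal decodable sets then identify the min form with (1). The list argument was later adapted to other ensembles by Sen, Lim, and Kim [4]. For two user pairs, optimal decoding of fixed-composition ensembles has also been studied directly [5]–[7].

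This paper obtains both directions of (1) from a single estimate. Let a receiver with output $Y$ draw a message tuple from its posterior distribution, and call the set of coordinates in which this tuple is correct the *agreement set*. We show that with high probability the agreement set minimizes the cost

$$
f(\mathcal S)=\sum_{k\in\mathcal S}R_k+H(Y\mid X_{\mathcal S},Q).
$$

To prove this, we write the posterior probability of an agreement set as a product of three ratios. Two of them have mean at most one, and the third is governed by the law of large numbers.

The argument has the following consequences.

- The inequalities defining $\mathscr R_{\mathrm{MAC}(\mathcal S,l)}$ say exactly that no subset of $\mathcal S$ costs less than $\mathcal S$. The converse therefore arrives directly at (1), without typical sets, lists, multi-letter entropies, the min form, or maximal decodable sets.
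- Achievability follows from the same estimate, so no coding theorem or packing lemma is invoked.
- Outside the region (1), the average probability of error tends to one. The converse in [1] asserts only that it does not tend to zero.

The individual tools are known. Decoding by posterior sampling, with the likelihoods averaged over the unsent codewords, is the achievability technique of Yassaee, Aref, and Gohari [8]. Bounding a likelihood ratio by a change of measure is standard in information-spectrum converses [9]. The comparison between a posterior sample and the optimal decision goes back to Cover and Hart [10]. Splitting the total likelihood into competing terms is familiar from the statistical physics of random codes [11]. Up to complementation and an additive constant, $f$ is the submodular function minimized in [2], and it also appears in [1, Lemma 2]. Our contribution is to combine these tools into Lemma 1 below and to deduce the whole theorem from it.

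### A. Interference Channels with Two User Pairs

Take $K=2$ without time sharing, and consider receiver 1, which wants $M_1$. There are four possible agreement sets.

| Agreement set $\mathcal A$ | $f(\mathcal A)-H(Y_1)$ |
|---|---|
| $\emptyset$ | $0$ |
| $\{2\}$ | $R_2-I(X_2;Y_1)$ |
| $\{1\}$ | $R_1-I(X_1;Y_1)$ |
| $\{1,2\}$ | $R_1+R_2-I(X_1,X_2;Y_1)$ |

The sample contains the correct $M_1$ in the last two rows. If $R_1<I(X_1;Y_1)$, then adding sender 1 lowers the cost of both $\emptyset$ and $\{2\}$. If the three multiple access inequalities hold strictly, then $\{1,2\}$ costs less than every other set. In either case the first two rows are excluded, and decoding succeeds.

Now suppose that $R_1>I(X_1;Y_1)$ and that one of the multiple access inequalities is violated. Then $\{1\}$ costs more than $\emptyset$, and $\{1,2\}$ costs more than one of its subsets. The last two rows are excluded, and decoding fails. The general proof makes the same comparisons.

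Section II states the theorem and deduces it from Lemma 1, which is proved in Appendix A. These two parts form the complete proof. The rest recovers the companion results of [1]: the Han–Kobayashi corollary in Section III, the min form in Appendix B, and the optimality of simultaneous nonunique decoding in Appendix C.

Our notation is that of [1] and [12]. For $\mathcal S\subseteq[1:K]$, we write $X_{\mathcal S}=(X_k:k\in\mathcal S)$ and $R_{\mathcal S}=\sum_{k\in\mathcal S}R_k$. Alphabets are finite, rates are nonnegative, and logarithms are to base 2.

## II. DM-IN with $K$ Senders and $L$ Receivers

A discrete memoryless interference network (DM-IN) is specified by a channel $p(y_1,\dots,y_L\mid x_1,\dots,x_K)$ and demand sets $\mathcal D_1,\dots,\mathcal D_L\subseteq[1:K]$. At block length $n$ and rate tuple $R=(R_1,\dots,R_K)$, sender $k$ has $N_k=\lceil 2^{nR_k}\rceil$ messages. The rounding convention is immaterial: we use only that $\frac1n\log N_k\to R_k$ and that $N_k=1$ when $R_k=0$.

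Fix a pmf $p=p(q)\,p(x_1|q)\cdots p(x_K|q)$. The random codebook $\mathcal C_n$ consists of

- a time sharing sequence $Q^n\sim\prod_{i=1}^n p_Q(q_i)$, and
- codewords $X_k^n(m_k)\sim\prod_{i=1}^n p_{X_k|Q}(x_{ki}|q_i)$ for $k\in[1:K]$ and $m_k\in[1:N_k]$, all conditionally independent given $Q^n$.

The message tuple $M=(M_1,\dots,M_K)$ is uniform and independent of $\mathcal C_n$. Sender $k$ transmits $X_k^n(M_k)$, and receiver $l$ estimates $M_{\mathcal D_l}$ from $(Y_l^n,\mathcal C_n)$. Let $P_e^{(n)}(\mathcal C_n)$ be the probability that some receiver errs when optimal decoders are used.

**Definition 1 (Random coding optimal rate region).** The region $\mathscr R^*(p)$ is the closure of the set of rate tuples for which $\mathsf E[P_e^{(n)}(\mathcal C_n)]\to0$ as $n\to\infty$.

Let $\mathscr R_{\mathrm{MAC}(\mathcal S,l)}(p)$ be the set of rate tuples satisfying

$$
R_{\mathcal T}\le I(X_{\mathcal T};Y_l\mid X_{\mathcal S\setminus\mathcal T},Q)\quad\text{for all }\mathcal T\subseteq\mathcal S, \tag{2}
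$$

and let $\mathscr R_l(p)=\bigcup_{\mathcal S\supseteq\mathcal D_l}\mathscr R_{\mathrm{MAC}(\mathcal S,l)}(p)$. The first assertion below is [1, Theorem 2], which contains the two-user-pair result of [1] as a special case.

**Theorem 1.** For every DM-IN and every pmf $p$ as above,

$$
\mathscr R^*(p)=\bigcap_{l\in[1:L]}\mathscr R_l(p).
$$

Moreover, $\mathsf E[P_e^{(n)}(\mathcal C_n)]\to1$ for every rate tuple outside this region.

*Remark 1 (Superposition coding).* As observed in [1], a sender that superimposes several codewords can be regarded as several senders by absorbing its combining function into the channel. The theorem thus covers superposition coding with any number of layers.

The receivers can be treated separately. Let $P_l^{(n)}$ be the ensemble average of the smallest probability of error at receiver $l$, which is attained by maximum likelihood decoding. Then

$$
\max_l P_l^{(n)}\le \mathsf E[P_e^{(n)}(\mathcal C_n)]\le\sum_l P_l^{(n)}. \tag{3}
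$$

For a fixed receiver $l$, write $Y=Y_l$ and $\mathcal D=\mathcal D_l$, and define the cost

$$
f(\mathcal S)=R_{\mathcal S}+H(Y\mid X_{\mathcal S},Q).
$$

For disjoint sets $\mathcal A$ and $\mathcal T$, it satisfies

$$
f(\mathcal A\cup\mathcal T)-f(\mathcal A)=R_{\mathcal T}-I(X_{\mathcal T};Y\mid X_{\mathcal A},Q). \tag{4}
$$

Let $\tilde M$ be a sample from the posterior distribution of $M$, so that $M$ and $\tilde M$ are conditionally i.i.d. given $(Y^n,\mathcal C_n)$. The agreement set of a message tuple $m$ is

$$
\mathcal J(m)=\{k: m_k=M_k\}.
$$

Both halves of the theorem rest on the following statement, whose proof is in Appendix A.

**Lemma 1.** Let $\mathcal A,\mathcal B\subseteq[1:K]$. If $f(\mathcal B)<f(\mathcal A)$, then $\mathsf P\{\mathcal J(\tilde M)=\mathcal A\}\to0$ as $n\to\infty$.

### A. Proof of Achievability

Let $R\in\bigcap_l\mathscr R_l(p)$ and $0<\theta<1$. We use the ensemble at the rate tuple $\theta R$ and denote the corresponding cost by $f_\theta$. Fix a receiver $l$, and choose $\mathcal S\supseteq\mathcal D$ such that $R$ satisfies (2).

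Consider any $\mathcal A\not\supseteq\mathcal D$, and put $\mathcal T=\mathcal S\setminus\mathcal A$, which is nonempty. By (2),

$$
R_{\mathcal T}\le I(X_{\mathcal T};Y\mid X_{\mathcal S\cap\mathcal A},Q)\le I(X_{\mathcal T};Y,X_{\mathcal A}\mid Q)= I(X_{\mathcal T};Y\mid X_{\mathcal A},Q), \tag{5}
$$

where the equality holds because the inputs are conditionally independent given $Q$.

If $R_{\mathcal T}>0$, then $\theta R_{\mathcal T}<R_{\mathcal T}$, so (4) and (5) give $f_\theta(\mathcal A\cup\mathcal T)<f_\theta(\mathcal A)$. Hence $\mathsf P\{\mathcal J(\tilde M)=\mathcal A\}\to0$ by Lemma 1. If $R_{\mathcal T}=0$, then each sender in $\mathcal T$ has only one message and always belongs to the agreement set, so this probability is zero.

The optimal decoder does at least as well as the estimate $\tilde M_{\mathcal D}$. Therefore

$$
P_l^{(n)}\le\mathsf P\{\tilde M_{\mathcal D}\ne M_{\mathcal D}\}=\sum_{\mathcal A\not\supseteq\mathcal D}\mathsf P\{\mathcal J(\tilde M)=\mathcal A\}\to0.
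$$

By (3), $\theta R\in\mathscr R^*(p)$. Letting $\theta\to1$ gives $R\in\mathscr R^*(p)$. ∎

### B. Proof of the Converse

Suppose that $R\notin\mathscr R_l(p)$ for some $l$. Then every $\mathcal A\supseteq\mathcal D$ has a subset $\mathcal T$ with $R_{\mathcal T}>I(X_{\mathcal T};Y\mid X_{\mathcal A\setminus\mathcal T},Q)$. By (4), this means that $f(\mathcal A\setminus\mathcal T)<f(\mathcal A)$. Lemma 1 now gives

$$
\mathsf P\{\tilde M_{\mathcal D}=M_{\mathcal D}\}=\sum_{\mathcal A\supseteq\mathcal D}\mathsf P\{\mathcal J(\tilde M)=\mathcal A\}\to0.
$$

Let $\pi$ be the posterior pmf of $M_{\mathcal D}$ given $(Y^n,\mathcal C_n)$. The optimal decoder selects a mode of $\pi$, so

$$
\bigl(1-P_l^{(n)}\bigr)^2=\Bigl(\mathsf E\max_{m_{\mathcal D}}\pi(m_{\mathcal D})\Bigr)^2\overset{(a)}{\le}\mathsf E\sum_{m_{\mathcal D}}\pi(m_{\mathcal D})^2\overset{(b)}{=}\mathsf P\{\tilde M_{\mathcal D}=M_{\mathcal D}\}.
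$$

Step (a) uses $(\mathsf E\,W)^2\le\mathsf E\,W^2$, and step (b) uses that $M$ and $\tilde M$ are conditionally i.i.d.

Thus $P_l^{(n)}\to1$, and $\mathsf E[P_e^{(n)}(\mathcal C_n)]\to1$ by (3). Since $\bigcap_l\mathscr R_l(p)$ is closed, it contains $\mathscr R^*(p)$. ∎

## III. Application to the Han–Kobayashi Coding Scheme

The Han–Kobayashi ensemble [13] for two user pairs has four auxiliary inputs $U_{11},U_{12},U_{21},U_{22}$, conditionally independent given $Q$, and maps $x_1(u_{11},u_{12})$ and $x_2(u_{21},u_{22})$. By Remark 1, it is the random code ensemble for a DM-IN with four senders and demand sets $\mathcal D_1=\{11,12\}$ and $\mathcal D_2=\{21,22\}$.

Let $\mathscr R_{\mathrm{opt}}$ be the set of pairs $(R_{11}+R_{12},\,R_{21}+R_{22})$ such that the rate quadruple lies in $\mathscr R^*(p)$ for some choice of auxiliary inputs and maps. The Han–Kobayashi region $\mathscr R_{\mathrm{HK}}$ is defined in the same way, with $\mathscr R^*(p)$ replaced by

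$$
\mathscr R_{\mathrm{MAC}(\{11,12,21\},1)}(p)\cap\mathscr R_{\mathrm{MAC}(\{12,21,22\},2)}(p). \tag{6}
$$

**Corollary 1** ([1, Corollary 1])**.** $\mathscr R_{\mathrm{opt}}=\mathscr R_{\mathrm{HK}}$.

The proof in [1] regroups the auxiliary inputs in some of its sixteen cases and applies Fourier–Motzkin elimination in others. One regrouping handles all of them.

*Proof.* By Theorem 1, the set (6) is contained in $\mathscr R^*(p)$, so $\mathscr R_{\mathrm{HK}}\subseteq\mathscr R_{\mathrm{opt}}$.

Conversely, a quadruple in $\mathscr R^*(p)$ satisfies (2) at receiver $l$ for some $\mathcal S_l\supseteq\mathcal D_l$, $l=1,2$. Call a layer common if the other receiver decodes it. That is, partition the four indices into the groups

$$
\mathcal G_{11}=\mathcal D_1\setminus\mathcal S_2,\quad \mathcal G_{12}=\mathcal D_1\cap\mathcal S_2,\quad \mathcal G_{21}=\mathcal D_2\cap\mathcal S_1,\quad \mathcal G_{22}=\mathcal D_2\setminus\mathcal S_1.
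$$

Set $U'_j=U_{\mathcal G_j}$ and $R'_j=R_{\mathcal G_j}$, where an empty group gives a constant input of rate zero. The new inputs are conditionally independent given $Q$, each $X_k$ is a function of $(U'_{k1},U'_{k2})$, and each user's total rate is unchanged. Furthermore,

$$
\mathcal S_1=\mathcal G_{11}\cup\mathcal G_{12}\cup\mathcal G_{21},\qquad \mathcal S_2=\mathcal G_{12}\cup\mathcal G_{21}\cup\mathcal G_{22}.
$$

Hence every inequality defining (6) for the new inputs is an instance of (2) in which $\mathcal T$ is a union of groups. ∎

## IV. Concluding Remarks

For random codes, the optimal rate region records a comparison among the $2^K$ possible agreement sets at each receiver. After an arbitrarily small reduction of a rate tuple in the region, every agreement set that omits a desired message is impossible or can be made cheaper by adding senders. Outside the region, at some receiver, every set that contains all the desired messages can be made cheaper by removing senders.

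The proof also gives exponential convergence. The last term in (9) below is a deviation probability for a sum of bounded i.i.d. random variables, so it decays exponentially by the Chernoff bound. Consequently, outside $\mathscr R^*(p)$ the average probability of correct decoding is exponentially small in $n$.

## Appendix A. Proof of Lemma 1

For $\mathcal S\subseteq[1:K]$, let $N_{\mathcal S}=\prod_{k\in\mathcal S}N_k$, and let $N=N_{[1:K]}$. Write $X^n(m)$ for the tuple of codewords selected by $m$, and $p(y^n\mid x^n)$ for the memoryless channel to the fixed receiver. We also use the product pmfs

$$
p(y^n\mid x_{\mathcal S}^n,q^n)=\prod_{i=1}^n p_{Y|X_{\mathcal S},Q}(y_i\mid x_{\mathcal S,i},q_i),
$$

which are determined by the single-letter distribution. Define

$$
Z=\frac1N\sum_m p(Y^n\mid X^n(m)),\qquad Z_{\mathcal A}=\frac1N\sum_{m:\,\mathcal J(m)=\mathcal A}p(Y^n\mid X^n(m)),
$$

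$$
V_{\mathcal S}=\frac{1}{N_{\mathcal S}}\,p(Y^n\mid X_{\mathcal S}^n(M_{\mathcal S}),Q^n).
$$

The random variables $Z$ and $V_{\mathcal S}$ are positive with probability one. By Bayes' rule, $\mathsf P\{\mathcal J(\tilde M)=\mathcal A\}=\mathsf E[Z_{\mathcal A}/Z]$. We factor the ratio as

$$
\frac{Z_{\mathcal A}}{Z}=\frac{Z_{\mathcal A}}{V_{\mathcal A}}\cdot\frac{V_{\mathcal B}}{Z}\cdot\frac{V_{\mathcal A}}{V_{\mathcal B}}. \tag{7}
$$

*The first factor has mean at most one.* Condition on $F=(M,Q^n,X^n(M),Y^n)$, which determines $V_{\mathcal A}$. The unsent codewords remain independent, with their original distributions given $Q^n$. If $\mathcal J(m)=\mathcal A$, then $X^n(m)$ consists of the transmitted codewords on $\mathcal A$ and unsent codewords elsewhere. Averaging over the latter gives

$$
\mathsf E\bigl[p(Y^n\mid X^n(m))\bigm| F\bigr]=p(Y^n\mid X_{\mathcal A}^n(M_{\mathcal A}),Q^n). \tag{8}
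$$

There are at most $N/N_{\mathcal A}$ such tuples $m$. Hence $\mathsf E[Z_{\mathcal A}\mid F]\le V_{\mathcal A}$, and $\mathsf E[Z_{\mathcal A}/V_{\mathcal A}]\le1$.

*The second factor has mean at most one.* Condition instead on $\mathcal C_n=c$, and let $P_c$ be the resulting pmf of $(M,Y^n)$. Then $Z=P_c(Y^n)$. Summing over all $m_{\mathcal B}$ and all $y^n$ with $P_c(y^n)>0$, we obtain

$$
\begin{aligned}
\mathsf E\Bigl[\frac{V_{\mathcal B}}{Z}\Bigm|\mathcal C_n=c\Bigr]
&=\sum_{m_{\mathcal B},\,y^n}\frac{P_c(m_{\mathcal B},y^n)}{P_c(y^n)}\cdot\frac{p(y^n\mid x_{\mathcal B}^n(m_{\mathcal B}),q^n)}{N_{\mathcal B}}\\
&\le\sum_{m_{\mathcal B},\,y^n}\frac{p(y^n\mid x_{\mathcal B}^n(m_{\mathcal B}),q^n)}{N_{\mathcal B}}\le1.
\end{aligned}
$$

*The third factor is exponentially small with high probability.* Averaged over the ensemble, the $n$ coordinates of $(Q^n,X^n(M),Y^n)$ are i.i.d. By the law of large numbers, $-\frac1n\log V_{\mathcal S}\to f(\mathcal S)$ in probability for every $\mathcal S$. Put $\gamma=(f(\mathcal A)-f(\mathcal B))/4>0$. Then $\mathsf P\{V_{\mathcal A}/V_{\mathcal B}>2^{-3n\gamma}\}\to0$.

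By Markov's inequality, each of the first two factors exceeds $2^{n\gamma}$ with probability at most $2^{-n\gamma}$. If neither does, and the third is at most $2^{-3n\gamma}$, then (7) is at most $2^{-n\gamma}$. Since $Z_{\mathcal A}/Z\le1$ always, it follows that

$$
\mathsf P\{\mathcal J(\tilde M)=\mathcal A\}\le3\cdot2^{-n\gamma}+\mathsf P\{V_{\mathcal A}/V_{\mathcal B}>2^{-3n\gamma}\}\to0. \tag{9}
$$

This proves the lemma. ∎

## Appendix B. Equivalence between the Min and MAC Forms

The min form of $\mathscr R_l(p)$ in [1] is the following condition. For all $\mathcal U\subseteq\mathcal D^{\mathrm c}$ and all nonempty $\mathcal D'\subseteq\mathcal D$, with $\mathcal B=(\mathcal D'\cup\mathcal U)^{\mathrm c}$,

$$
R_{\mathcal D'}+\min_{\mathcal U'\subseteq\mathcal U}\bigl\{R_{\mathcal U'}+I(X_{\mathcal U\setminus\mathcal U'};Y\mid X_{\mathcal B\cup\mathcal D'\cup\mathcal U'},Q)\bigr\}\le I(X_{\mathcal D'\cup\mathcal U};Y\mid X_{\mathcal B},Q).
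$$

Adding $R_{\mathcal B}+H(Y\mid X_{[1:K]},Q)$ to both sides turns this into

$$
\min_{\mathcal A\supseteq\mathcal B\cup\mathcal D}f(\mathcal A)\le f(\mathcal B). \tag{10}
$$

Here $\mathcal B$ ranges over all sets not containing $\mathcal D$. For the remaining sets (10) is trivial, so the min form says that (10) holds for every $\mathcal B$.

Suppose that (2) holds for some $\mathcal S\supseteq\mathcal D$. For any $\mathcal B\not\supseteq\mathcal D$, (4) and (5) give $f(\mathcal B\cup\mathcal S)\le f(\mathcal B)$, which implies (10).

Conversely, apply (10) to a minimizer $\mathcal B$ of $f$. This yields a minimizer $\mathcal S\supseteq\mathcal D$. Then $f(\mathcal S)\le f(\mathcal S\setminus\mathcal T)$ for all $\mathcal T\subseteq\mathcal S$, which by (4) is (2). ∎

## Appendix C. Simultaneous Nonunique Decoding

It is also shown in [1] that simultaneous nonunique decoding attains $\mathscr R^*(p)$. This is not needed for Theorem 1, and we include the usual packing argument for completeness.

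A tuple of sequences is $\varepsilon$-typical if each of its empirical joint probabilities lies between $1-\varepsilon$ and $1+\varepsilon$ times the true one. The receiver lists all $m$ for which $(Q^n,X^n(m),Y^n)$ is $\varepsilon$-typical. It outputs their common value of $m_{\mathcal D}$ if there is one, and otherwise declares an error.

Take $R$, $\theta$, and $\mathcal S$ as in Section II-A, use the rates $\theta R$, and condition on $M$. The transmitted tuple is listed with probability tending to one. Suppose that a tuple $m$ with $m_{\mathcal D}\ne M_{\mathcal D}$ is listed. Then $\mathcal T=\{k\in\mathcal S:m_k\ne M_k\}$ has $R_{\mathcal T}>0$, and typicality implies

$$
\frac{p(Y^n\mid X_{\mathcal S}^n(m_{\mathcal S}),Q^n)}{p(Y^n\mid X_{\mathcal S\setminus\mathcal T}^n(M_{\mathcal S\setminus\mathcal T}),Q^n)}\ge2^{n(I(X_{\mathcal T};Y|X_{\mathcal S\setminus\mathcal T},Q)-\delta(\varepsilon))}\ge2^{n(R_{\mathcal T}-\delta(\varepsilon))},
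$$

where $\delta(\varepsilon)\to0$ as $\varepsilon\to0$.

For each fixed $m_{\mathcal S}$, the ratio on the left has mean one, by averaging over the unsent codewords as in (8). At most $N_{\mathcal T}$ values of $m_{\mathcal S}$ correspond to a given $\mathcal T$. By Markov's inequality and the union bound, the probability that an incorrect $m_{\mathcal D}$ is listed is therefore at most

$$
\sum_{\mathcal T\subseteq\mathcal S:\ R_{\mathcal T}>0}N_{\mathcal T}\,2^{-n(R_{\mathcal T}-\delta(\varepsilon))}.
$$

Since $\frac1n\log N_{\mathcal T}\to\theta R_{\mathcal T}$, this tends to zero for sufficiently small $\varepsilon$. ∎
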